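\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\eps}{\varepsilon}
\newcommand{\LL}{\mathsf{L}^2}
\newcommand{\HH}{\mathsf{H}^1}
\newcommand{\dd}{\,\mathrm{d}}
\DeclareMathOperator{\ran}{ran}
\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\supp}{supp}

\title{Arbitrary self-adjoint operators as low-energy parts\\ of Neumann Laplacians on bounded domains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine, up to unitary equivalence, the operators which occur as the part in $[0,\Lambda]$ of the Neumann Laplacian on a bounded domain in $\R^n$, $n\ge3$. They are exactly the self-adjoint operators with spectrum in $[0,\Lambda]$ and one-dimensional kernel. Thus all spectral types and all multiplicities can be prescribed. For every $n\ge2$ we also realize an arbitrary bounded non-negative operator with simple spectrum and an isolated eigenvalue at zero, the rest of the spectrum being discrete. In particular, the Neumann Laplacian on a bounded planar domain can have singular continuous spectrum.
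\end{abstract}

\section{Introduction}

This paper deals with the inverse spectral problem for the Neumann Laplacian $\A_\Omega$ on a bounded domain $\Omega\subset\R^n$ with no regularity of the boundary assumed. We begin by explaining the problem.

If $\partial\Omega$ is Lipschitz, the spectrum of $\A_\Omega$ is discrete. Colin de Verdi\`ere \cite{CdV} proved that any finite initial part $0=\lambda_1<\lambda_2\le\dots\le\lambda_N$ of it can be prescribed if $n\ge3$, and that the same holds for $n=2$ if the numbers are distinct.

Rough domains allow much more. Hempel, Seco and Simon \cite{HSS} showed that every closed subset of $[0,\infty)$ is the essential spectrum of $\A_\Omega$ for a bounded domain of ``rooms and passages'' or ``comb'' type. Hempel, Kriecherbauer and Plankensteiner \cite{HKP} prescribed the essential spectrum together with a part of the discrete spectrum. Simon \cite{S92} found a bounded domain with absolutely continuous spectrum $[0,\infty)$. We refer to \cite{BK} for a survey.

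The results of \cite{HSS,HKP} control the essential spectrum as a \emph{set}. They compare $\A_\Omega$ with a decoupled operator modulo compact perturbations, and such perturbations do not preserve spectral measures. This leaves open the finer question:
\begin{quote}
\emph{Which self-adjoint operators are unitarily equivalent to the part of $\A_\Omega$ in a bounded energy interval $[0,\Lambda]$, for some bounded domain $\Omega$?}
\end{quote}
Questions of this kind have been answered for self-adjoint extensions of certain symmetric operators with gaps, see \cite{ABMN} and the references in \cite{BK}. There the boundary condition is free and may be non-local. Here it is fixed, and only the shape is at our disposal. Singular continuous spectrum is known for Laplacians on non-compact manifolds \cite{S96,JL}, but we know of no earlier example for the Neumann Laplacian on a bounded domain.

\medskip
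Let us outline the results. For $n\ge3$ we answer the question completely: the only restriction is that zero must be a simple eigenvalue (Theorem~\ref{th1}). The theorem of Colin de Verdi\`ere corresponds to operators in finite-dimensional spaces. For all $n\ge2$ we prescribe an arbitrary spectral measure with compact support in $(0,\Lambda]$ and multiplicity one, keeping the spectrum above $\Lambda$ discrete (Theorem~\ref{th2}).

Our domains consist of infinitely many small rooms joined by bundles of thin passages. Such connections act as $\delta'$-type couplings; see \cite{CK} for a single window, \cite{DV,Kh} for sieves, and \cite{EK} for non-local couplings. At low energies $\A_\Omega$ is therefore close to the Laplacian of a weighted graph. As in \cite{CdV}, we use a complete graph and remove the error by adjusting its weights. The new difficulty is that the graph is infinite. An error which is small in norm may destroy the spectral type, and it may exceed almost all the conductances, which have to stay positive. We overcome this by choosing a graph Laplacian whose \emph{square} is again a graph Laplacian. For such a graph every off-diagonal entry of the error turns out to be small relative to the corresponding entry of the Laplacian. A fixed point argument then removes the error exactly.

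\subsection*{Applications}

Taking the Cantor measure on $[1,2]$ in Theorem~\ref{th2}, we get a bounded planar domain whose essential Neumann spectrum is a Cantor set and is purely singular continuous. The Cantor measure can be replaced by any other singular continuous measure on $[1,2]$, or by the Lebesgue measure on any Borel subset of $[1,2]$.

For $n\ge3$, Theorem~\ref{th1} allows one to choose the pure point, absolutely continuous and singular continuous parts in $(0,\Lambda]$ independently, each with an arbitrary multiplicity function. For instance, the smallest positive point of the spectrum can be an isolated eigenvalue of infinite multiplicity. Also, the spectrum can fill $[0,\Lambda]$ and be purely singular continuous of infinite multiplicity in $(0,\Lambda]$.

\smallskip
Section~\ref{sec2} contains the precise statements. In Section~\ref{sec3} we solve the inverse problem for graphs and compare graphs with domains. In Section~\ref{sec4} we construct the domains and prove the theorems.

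\section{Setting of the problem and main results}\label{sec2}

A \emph{domain} is a non-empty connected open set. The Neumann Laplacian $\A_\Omega$ is the self-adjoint operator in $\LL(\Omega)$ generated by the form
\[
\mathfrak a[u,v]=\int_\Omega\nabla u\cdot\nabla\bar v\dd x,\qquad \dom(\mathfrak a)=\HH(\Omega).
\]
All Hilbert spaces are separable, and $\cong$ means unitary equivalence. By $\A_\Omega^{[0,\Lambda]}$ we denote the restriction of $\A_\Omega$ to its spectral subspace for $[0,\Lambda]$. For a finite Borel measure $\mu$ on $\R$, let $M_\mu$ be the multiplication by the independent variable in $\LL(\mu)$. A summand $0$ stands for the zero operator in $\mathbb C$.

\begin{theorem}\label{th1}
Let $n\ge3$, $\Lambda>0$, and let $T$ be a self-adjoint operator. A bounded domain $\Omega\subset\R^n$ with
\[
\A_\Omega^{[0,\Lambda]}\cong T
\]
exists if and only if $\sigma(T)\subset[0,\Lambda]$ and $\dim\ker T=1$.
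\end{theorem}

\begin{theorem}\label{th2}
Let $n\ge2$, $\Lambda>0$, and let $\mu$ be a finite Borel measure with compact support in $(0,\Lambda]$. There is a bounded domain $\Omega\subset\R^n$ such that
\[
\A_\Omega\cong 0\oplus M_\mu\oplus\mathcal D,
\]
where $\mathcal D$ has compact resolvent and $\sigma(\mathcal D)\subset(\Lambda,\infty)$.
\end{theorem}

\begin{remark}
Theorem~\ref{th1} is false for $n=2$, by the argument of Cheng \cite{Ch}. Suppose that the smallest positive point of the spectrum is an eigenvalue. By Courant's argument its real eigenfunctions have two nodal domains. By the Jordan curve theorem none of them can vanish to second order at an interior point. Hence the multiplicity is at most three.
\end{remark}

\begin{remark}
We do not prescribe the spectrum above $\Lambda$. In particular, the realization of \emph{unbounded} sets as essential spectra in \cite{HSS} is not contained in our theorems.
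\end{remark}

The conditions in Theorem~\ref{th1} are necessary, because $\ker\A_\Omega$ consists of the constants. After a dilation of $\Omega$ we may assume in both theorems that $\Lambda=1$, and we do so from now on.

\section{Abstract framework}\label{sec3}

Inequalities between matrices or vectors, and their absolute values, are always understood \emph{entrywise}.

\subsection{Weighted graphs with a prescribed Laplacian}

A \emph{weighted graph} consists of an at most countable set $V$, masses $m_j>0$ with $\sum_jm_j<\infty$, and conductances $c_{jk}=c_{kj}\ge0$ with $c_{jj}=0$ and $\sup_j m_j^{-1}\sum_kc_{jk}<\infty$. The edges are the pairs $e=\{j,k\}$ with $c_e:=c_{jk}>0$. They form the set $E$, and $(V,E)$ is required to be connected. We put
\[
\psi_j=\sqrt{m_j},\qquad \omega_{jk}=\frac{c_{jk}}{\psi_j\psi_k}.
\]
The \emph{Laplacian} of the graph is the bounded operator $L$ in $\ell^2(V)$ given by
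\[
(Lf,f)=\sum_{\{j,k\}\in E}c_{jk}\Big|\frac{f_j}{\psi_j}-\frac{f_k}{\psi_k}\Big|^2,
\quad\text{that is,}\quad
L_{jj}=\frac1{m_j}\sum_kc_{jk},\quad L_{jk}=-\omega_{jk}\ \ (j\ne k).
\]
It satisfies $L\psi=0$, and it does not change if $m$ and $c$ are multiplied by the same constant. Conversely, let $L$ be a bounded irreducible real symmetric matrix with non-positive off-diagonal entries, and let $L\psi=0$ for a positive $\psi\in\ell^2(V)$. Then $L$ is the Laplacian of the graph with $m_j=\psi_j^2$ and $c_{jk}=-L_{jk}\psi_j\psi_k$ for $j\neq k$.

The first lemma is classical.

\begin{lemma}\label{lem-jacobi}
Let $\mu$ be a probability measure on $[a,b]$, where $0<a<b$, and let $t\in(0,1)$. There is a finite or semi-infinite real symmetric tridiagonal matrix $J\cong0\oplus M_\mu$, indexed by $l=0,1,\dots$, with $J_{l,l+1}<0$ and $J_{00}=t\int\lambda\dd\mu$. Its kernel is spanned by a positive unit vector $\varphi$ with
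\[
\varphi_0^2=1-t,\qquad \varphi_l\le\Big(\frac t{1-t}\Big)^{1/2}\Big(1-\frac ab\Big)^{l-1},\quad l\ge1 .
\]
\end{lemma}

\begin{proof}
Add to $t\mu$ an atom of mass $1-t$ at zero. Let $p_l$ be the orthonormal polynomials of this measure, with leading coefficients of sign $(-1)^l$. Let $J$ be the matrix of multiplication by $\lambda$ in this basis. Its normalized null vector is $\varphi_l=\sqrt{1-t}\,p_l(0)$. This is positive since the zeros of $p_l$ are positive. For $l\ge1$ the polynomial $p_l$ is orthogonal to $(1-\lambda/b)^{l-1}$. By the Cauchy--Schwarz inequality, $(1-t)p_l(0)\le\sqrt t\,(1-a/b)^{l-1}$.
\end{proof}

\begin{proposition}\label{prop-graph}
Let $T$ be self-adjoint, $\sigma(T)\subset[0,1]$ and $\dim\ker T=1$. There is a weighted graph such that
\begin{equation}\label{graph-prop}
L\cong T,\qquad \sum_j\psi_j<\infty,\qquad \omega^2\le I+2\omega .
\end{equation}
\end{proposition}

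The first step of the proof inserts path graphs, one after another, into a distinguished vertex. It is an infinite version of a gluing procedure from the inverse eigenvalue problem for non-negative matrices, cf.\ \cite{Fi,Sm}. The second step is Bochner's subordination.

\begin{proof}
\emph{Step 1. A graph Laplacian $L_0\cong T^2$.}
Cut $(0,1]$ into dyadic intervals and split the corresponding spectral subspaces of $T^2$ into cyclic ones. This gives
\[
T^2\cong0\oplus\bigoplus_{i\in\mathcal I}M_{\mu_i},\qquad \mathcal I\subset\{1,2,\dots\},
\]
with probability measures $\mu_i$ on $[\beta_i,2\beta_i]$, $\beta_i>0$. Order $\mathcal I$ linearly: $p\prec i$ if $\beta_p<\beta_i$, or if $\beta_p=\beta_i$ and $p<i$. Put
\[
\delta_i=4^{-i-1}\beta_i,\qquad \alpha_i=\sum_{p\prec i}\delta_p\le\frac{\beta_i}{12},\qquad
t_i=\frac{\delta_i}{\int(\lambda-\alpha_i)\dd\mu_i}\le\frac{4^{-i}}2 .
\]
Apply Lemma~\ref{lem-jacobi} with $t=t_i$ to the translate of $\mu_i$ by $-\alpha_i$, which is supported in $[\beta_i/2,2\beta_i]$. We get matrices $J_i\cong0\oplus(M_{\mu_i}-\alpha_i)$ with $(J_i)_{00}=\delta_i$. Their null vectors $\varphi^i$ satisfy $\varphi^i_l\le2^{-i}(3/4)^{l-1}$ for $l\ge1$.

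Let $V$ consist of a vertex $o$ and of all pairs $(i,l)$, where $l\ge1$ is an index of $J_i$. The pairs with a fixed $i$ form the $i$-th \emph{chain}. Define
\[
Z_i=\prod_{p\prec i}(1-t_p),\qquad \psi_{(i,l)}=Z_i^{1/2}\varphi^i_l,\qquad \psi_o=\prod_{p}(1-t_p)^{1/2}.
\]
Then $\sum_j\psi_j<\infty$. Since $\sum_it_i\le1/6$, we have $\psi_o^2\ge5/6$. Let $V_i$ consist of $o$ and all chains $p\succ i$, and let $V_i'$ be the union of $V_i$ and the $i$-th chain. The sum of $\psi_j^2$ over the $i$-th chain is $Z_it_i$, and
\begin{equation}\label{tail}
\sum_{j\in V_i}\psi_j^2=\psi_o^2+\sum_{p\succ i}Z_pt_p=Z_i(1-t_i).
\end{equation}
To see the last equality, take independent events with probabilities $t_p$. Almost surely only finitely many occur, and $Z_pt_p$ is the probability that the $\prec$-first of them has index $p$. So both sides equal the probability that no event with index $p\preceq i$ occurs.

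Let $\xi_i$ be the normalized restriction of $\psi$ to $V_i$. Let $Q_i$ be the orthogonal projection onto $\ell^2(V_i)\ominus\mathbb C\xi_i$. Let $W_i$ be the isometry into $\ell^2(V)$ which sends the basis vector number $0$ to $\xi_i$, and the basis vector number $l\ge1$ to the basis vector at $(i,l)$. Set
\[
L_0=\sum_{i\in\mathcal I}\big(W_iJ_iW_i^*+\delta_iQ_i\big).
\]
By \eqref{tail}, $W_i\varphi^i$ is the restriction of $Z_i^{-1/2}\psi$ to $V_i'$. Hence $\mathcal H_i:=W_i\big((\varphi^i)^\perp\big)$ consists of the vectors which are supported in $V_i'$, proportional to $\psi$ on $V_i$, and orthogonal to $\psi$. It follows that
\[
\mathcal H_p\subset\ran Q_i\quad(p\succ i),\qquad Q_i\mathcal H_p=\{0\}\quad(p\preceq i).
\]
In particular the spaces $\mathcal H_i$ are mutually orthogonal. The operator $W_iJ_iW_i^*$ vanishes on $\mathcal H_i^\perp$, and its restriction to $\mathcal H_i$ is equivalent to $M_{\mu_i}-\alpha_i$. So the series converges strongly, $L_0\psi=0$, and
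\[
L_0|_{\mathcal H_p}\cong M_{\mu_p}-\alpha_p+\sum_{i\prec p}\delta_i=M_{\mu_p}.
\]

Next we show that $\psi$ and the spaces $\mathcal H_i$ span $\ell^2(V)$. Let $f\perp\mathcal H_i$ for all $i$. After subtracting a multiple of $\psi$ we may assume $f_o=0$. We have $W_i^*f=\gamma_iZ_i^{1/2}\varphi^i$ for some numbers $\gamma_i$. This means that $f=\gamma_i\psi$ on the $i$-th chain and that
\[
\gamma_i\sum_{j\in V_i}\psi_j^2=\sum_{j\in V_i}f_j\psi_j=\sum_{p\succ i}Z_pt_p\gamma_p .
\]
The first equality shows that the $\gamma_i$ are bounded. The second gives $\frac56\sup|\gamma_i|\le\frac16\sup|\gamma_i|$. Thus $f=0$, and $L_0\cong T^2$.

The block of $W_iJ_iW_i^*+\delta_iQ_i$ on $V_i\times V_i$ equals $\delta_iI$. Hence $L_0$ has non-positive off-diagonal entries. Those between $o$ and $(i,1)$, and between $(i,l)$ and $(i,l+1)$, are negative. So $L_0$ is irreducible.

\emph{Step 2. The square root.}
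Put $L=L_0^{1/2}$. Then $L\cong T$ and $L\psi=0$. The matrix $I-L_0$ is irreducible with non-negative entries, and the binomial series gives
\[
L=I-\sum_{p\ge1}a_p(I-L_0)^p,\qquad a_p>0,\quad \sum_pa_p=1 .
\]
So all off-diagonal entries of $L$ are negative, and $L$ is the Laplacian of a complete graph with masses $\psi_j^2$. For $j\ne k$ we have
\[
(\omega^2)_{jk}-(L_{jj}+L_{kk})\,\omega_{jk}=(L_0)_{jk}\le0,\qquad\text{while}\qquad (\omega^2)_{jj}\le(L_0)_{jj}\le1 .
\]
Since $L_{jj}\le1$, this proves \eqref{graph-prop}.
\end{proof}

\subsection{Entrywise comparison of a domain with a graph}

Consider a weighted graph with
\begin{equation}\label{degree}
\sum_kc_{jk}\le3m_j,\qquad j\in V,
\end{equation}
so that $\|L\|\le6$. Let $C_0\ge1$ and $\eps_j=\eps r_j$, where $\eps,r_j\in(0,1]$. We say that a bounded domain $\Omega\subset\R^n$ is \emph{modelled on the graph} if it is built from open \emph{rooms} $R_j$, $j\in V$, and open \emph{passages} $Y_e$, $e\in E$, in the following way.

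\begin{itemize}
\item[(D1)] $R_j$ is a rectangular box of volume $m_j$ with sides at most $\eps_j$.

\item[(D2)] For $e=\{j,k\}$ the passage $Y_e$ is parametrized by $\Sigma_e\times(0,1)$, through a diffeomorphism of the closures. Here $\Sigma_e$ is a finite union of open boxes in $\R^{n-1}$ with disjoint closures. The two \emph{ends} $\Sigma_e\times\{0\}$ and $\Sigma_e\times\{1\}$ lie on faces of $R_j$ and $R_k$. There are a measure $\nu_e$ on $\Sigma_e$ of total mass $c_e$ and a non-negative self-adjoint operator $B_e$ in $\LL(\nu_e)$, with form domain $\HH(\Sigma_e)$ and $B_e1=0$, such that
\begin{gather*}
\|\nabla u\|^2_{\LL(Y_e)}=\int_0^1\big(\|\partial_tu(t)\|_e^2+\|B_e^{1/2}u(t)\|_e^2\big)\dd t,\\
\|u\|^2_{\LL(Y_e)}\le C_0\min(\eps_j,\eps_k)^2\int_0^1\|u(t)\|_e^2\dd t .
\end{gather*}
The symbol $\|\cdot\|_e$ denotes the norm in $\LL(\nu_e)$.

\item[(D3)] If $j\in e$ and $v\in\HH(R_j)$, then the trace of $v$ on the end of $Y_e$ satisfies
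\[
\|v\|_e^2\le C_0\frac{c_e}{m_j}\big(\|v\|^2_{\LL(R_j)}+\eps_j^2\|\nabla v\|^2_{\LL(R_j)}\big).
\]

\item[(D4)] $\Omega$ is the disjoint union of the rooms, the passages and their ends. Each point of an end has a neighbourhood covered by this end, its passage and its room.
\end{itemize}
By (D4), a function belongs to $\HH(\Omega)$ if and only if its restrictions to the rooms and passages have square summable $\HH$-norms and matching traces on the ends.

As in \cite{Po,CK}, we identify the two Hilbert spaces by averaging. Put
\[
\chi_j=m_j^{-1/2}\mathbf 1_{R_j},\qquad \Pi\colon\LL(\Omega)\to\ell^2(V),\qquad(\Pi u)_j=(u,\chi_j).
\]
The adjoint $\Pi^*$ is an isometry. We measure errors by a symmetric matrix $w\ge0$ such that, for some $K\ge1$,
\begin{equation}\label{weights}
I+\omega\le Kw,\qquad w^2\le Kw,\qquad \widehat ww\le K\widehat w,\qquad w\psi\le K\psi,
\end{equation}
where $\widehat w_{jk}:=\max(r_j,r_k)\,w_{jk}$. Finally, let $\tau=7K^2$, let $P$ be the spectral projection of $\A=\A_\Omega$ for $[0,\tau]$, and set
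\begin{equation}\label{GH}
G=\Pi P\Pi^*,\qquad H=G^{-1/2}\,\Pi\A P\Pi^*\,G^{-1/2},\qquad \varphi=G^{-1/2}\psi .
\end{equation}
Thus $H$ is an interaction matrix of the kind used for multiple wells \cite{HS}.

\begin{theorem}\label{th-comp}
Assume \eqref{degree}, {\rm(D1)--(D4)} and \eqref{weights}. There are $\eps_0,C>0$, depending only on $K$ and $C_0$, such that the following holds for $\eps\le\eps_0$. The interval $(\tau-1,\tau+1)$ contains no spectrum of $\A$, the operator $G$ is invertible, $H$ is real symmetric, and
\[
H\cong\A^{[0,\tau]},\qquad H\varphi=0,\qquad |G-I|+|H-L|\le C\eps\,\widehat w,\qquad|\varphi-\psi|\le C\eps\,\psi .
\]
\end{theorem}

\begin{proof}
All constants below depend only on $K$ and $C_0$, and $\eps$ is assumed small in terms of them. We write $u_j=u|_{R_j}$.

\emph{Step 1. The gap.}
For $j\in e$, condition (D2) and integration along $t$ give
\begin{equation}\label{passage}
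\|u\|^2_{\LL(Y_e)}\le C\eps_j^2\big(\|u_j\|_e^2+\|\nabla u\|^2_{\LL(Y_e)}\big).
\end{equation}
Combining this with (D3), \eqref{degree} and the Poincar\'e inequality in the rooms, we get
\begin{equation}\label{poincare}
\|u\|^2\le C\eps^2\,\mathfrak a[u,u]\qquad\text{if }u\in\HH(\Omega),\ \Pi u=0 .
\end{equation}
Let $u\in\dom(\A)$ and $f=\Pi u$. Let $u'$ be equal to $f_j\chi_j$ on each $R_j$ and affine in $t$ on each passage, and put $u''=u-u'$. Then $\mathfrak a[u',u']=(Lf,f)\le6\|u'\|^2$ and $\Pi u''=0$. Since $\tau\ge7$,
\begin{align*}
\operatorname{Re}\big((\A-\tau)u,\,u''-u'\big)
&=\big(\mathfrak a[u'',u'']-\tau\|u''\|^2\big)+\big(\tau\|u'\|^2-\mathfrak a[u',u']\big)\\
&\ge\|u''\|^2+\|u'\|^2\ge\|u\|\,\|u''-u'\| .
\end{align*}
Hence $\|(\A-\tau)u\|\ge\|u\|$, which is the first assertion.

\emph{Step 2. Elimination of the passages.}
Let $e=\{j,k\}$, with $t=0$ at $R_j$. The function of least energy in $Y_e$ with values $p,q\in\dom(B_e^{1/4})$ at the ends is
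\[
h_e(p,q)(t)=\frac{\sinh\big((1-t)\sqrt{B_e}\big)}{\sinh\sqrt{B_e}}\,p+\frac{\sinh\big(t\sqrt{B_e}\big)}{\sinh\sqrt{B_e}}\,q .
\]
Let $\mathfrak b_e$ be the closed form of the non-negative operator $\sqrt{B_e}\coth\sqrt{B_e}-1$, and let $S_e=\sqrt{B_e}/\sinh\sqrt{B_e}$. Then $\|S_e\|\le1$, $S_e1=1$ and $\mathfrak b_e[1,\cdot]=0$. By (D2) and the spectral theorem,
\begin{gather}
\|\nabla h_e(p,q)\|^2_{\LL(Y_e)}=\mathfrak b_e[p,p]+\mathfrak b_e[q,q]+\|p\|_e^2+\|q\|_e^2-2\operatorname{Re}(S_ep,q)_e,\label{energy}\\
\|h_e(p,q)\|_{\LL(Y_e)}\le C\min(\eps_j,\eps_k)\big(\|p\|_e+\|q\|_e\big).\label{hL2}
\end{gather}

Let $X_j$ be the Hilbert space of those $v\in\HH(R_j)$ for which
\[
\|v\|_{X_j}^2:=|(v,\chi_j)|^2+\|\nabla v\|^2_{\LL(R_j)}+\sum_{e\ni j}\mathfrak b_e[v,v]<\infty .
\]
It splits orthogonally as $\mathbb C\chi_j\oplus X_j^0$, where $X_j^0$ consists of functions with zero mean. For $v^0\in X_j^0$ and $e\ni j$, conditions (D1)--(D3) give
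\begin{equation}\label{small}
\|\chi_j\|_e=\Big(\frac{c_e}{m_j}\Big)^{1/2},\qquad
\|v^0\|_e\le C\eps_j\Big(\frac{c_e}{m_j}\Big)^{1/2}\|v^0\|_{X_j},\qquad
\|v^0\|_{\LL(R_j)}\le\eps_j\|v^0\|_{X_j}.
\end{equation}

Let $|\lambda|=\tau$, $f\in\ell^2(V)$ and $u=(\A-\lambda)^{-1}\Pi^*f$. By \eqref{energy}, the sequence $(u_j)$ belongs to
\[
X:=\bigoplus_jX_j=\ell^2(V)\oplus\bigoplus_jX_j^0,
\]
and its component in $\ell^2(V)$ is $\Pi u$. Let $A_e$ be the Laplacian in $Y_e$ with Dirichlet conditions at the ends and Neumann conditions elsewhere. By (D2) its spectrum lies above $C_0^{-1}\eps^{-2}\ge2\tau$. Testing the equation for $u$ with functions in $Y_e$ that vanish at the ends, we find
\[
u|_{Y_e}=A_e(A_e-\lambda)^{-1}h_e(u_j,u_k),\qquad\|A_e(A_e-\lambda)^{-1}\|\le2 .
\]
Now take $v\in X_j$. Extend it by $h_e(v,0)$ to the passages with $e\ni j$, and by zero elsewhere. The extension is in $\HH(\Omega)$ by \eqref{degree} and \eqref{energy}--\eqref{small}. Testing with it gives
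\begin{multline}\label{system}
(\nabla u_j,\nabla v)_{\LL(R_j)}+\sum_{e\ni j}\mathfrak b_e[u_j,v]-\lambda(u_j,v)_{\LL(R_j)}
+\sum_{e=\{j,k\}}(u_j-S_eu_k,v)_e\\
-\lambda\sum_{e=\{j,k\}}\big(A_e(A_e-\lambda)^{-1}h_e(u_j,u_k),\,h_e(v,0)\big)_{\LL(Y_e)}=f_j\,(\chi_j,v).
\end{multline}
Split $u_j$, $u_k$ and $v$ into their constant and mean zero parts. The first two terms in \eqref{system} form the scalar product of the mean zero parts in $X_j^0$. In the third and fourth terms, the pairings of constants with constants produce $L-\lambda$. Every remaining term is estimated by \eqref{hL2} and \eqref{small}, with \eqref{degree} used for the diagonal blocks. Thus \eqref{system} is an equation in $X$ of the form
\begin{equation}\label{block}
(\mathcal M+\mathcal E)(u_j)_{j\in V}=f\oplus0,\qquad \mathcal M=(L-\lambda)\oplus I,
\end{equation}
where the blocks $\mathcal E_{jk}\colon X_k\to X_j$ satisfy
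\begin{equation}\label{Ebound}
\|\mathcal E_{jk}\|\le C\max(\eps_j,\eps_k)\,(I+\omega)_{jk}\le C\eps\,\widehat w_{jk}.
\end{equation}

\emph{Step 3. Inversion.}
By the Schur test and $w\psi\le K\psi$, a block matrix whose block norms are at most $w_{jk}$ has norm at most $K$. By \eqref{weights} and symmetry, each of $w\widehat w$, $\widehat ww$ and $\widehat w^2$ is at most $K\widehat w$.

Since $|L|\le3Kw$, we have $|L^p|\le(3K^2)^pw$ for $p\ge1$. As $|\lambda|=7K^2$, the blocks of $\mathcal M^{-1}$ are bounded by $Cw_{jk}$. By \eqref{Ebound}, for $p\ge1$ the blocks of $(\mathcal M^{-1}\mathcal E)^p\mathcal M^{-1}$ are bounded by $(C\eps)^p\,\widehat w_{jk}$. So $\mathcal M+\mathcal E$ is inverted by the Neumann series, and \eqref{block} yields
\[
\big|\Pi(\A-\lambda)^{-1}\Pi^*-(L-\lambda)^{-1}\big|\le C\eps\,\widehat w,\qquad|\lambda|=\tau .
\]
We integrate this difference against $1$ and $\lambda$ over the circle, and then use the binomial series for $G^{-1/2}$. The result is
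\[
|G-I|+|\Pi\A P\Pi^*-L|+|G^{-1/2}-I|\le C\eps\,\widehat w .
\]
The estimates for $H$ and $\varphi$ follow from \eqref{weights}.

\emph{Step 4. Unitary equivalence.}
The map $W=P\Pi^*G^{-1/2}$ is an isometry from $\ell^2(V)$ into $\ran P$. If $u\in\ran P$ is orthogonal to its range, then $\Pi u=0$, and \eqref{poincare} gives $\|u\|^2\le C\eps^2\tau\|u\|^2$. Hence $u=0$, and $W$ is onto. Therefore $H=W^*\A W\cong\A^{[0,\tau]}$. All operators in \eqref{GH} commute with complex conjugation, so $H$ is real. Finally $\varphi=W^*1$, whence $H\varphi=0$.
\end{proof}

\subsection{Removal of the error}

Fix a weighted graph with $\|L\|\le1$, so that $\sum_kc_{jk}\le m_j$. Equip
\[
\Theta=[\tfrac12,\tfrac32]^{V\cup E}
\]
with the product topology, and write $\mathbf 1=(1,1,\dots)\in\Theta$. For $\theta\in\Theta$ consider the graph with masses $\theta_jm_j$ and conductances $\theta_ec_e$, and mark its data by the superscript $\theta$. It satisfies \eqref{degree}, and $\omega/3\le\omega^\theta\le3\omega$.

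\begin{lemma}\label{lem-cont}
Let $\Omega^\theta$, $\theta\in\Theta$, be modelled on these graphs and satisfy the assumptions of Theorem~\ref{th-comp} with the same $K$, $C_0$ and $\eps\le\eps_0$. Suppose that there are locally bi-Lipschitz homeomorphisms $\Phi_\theta\colon\Omega^{\mathbf 1}\to\Omega^\theta$ which map each room onto the corresponding room. Suppose that $D\Phi_\theta$ and $(D\Phi_\theta)^{-1}$ are uniformly bounded, and that $D\Phi_{\theta^l}\to D\Phi_\theta$ a.e.\ whenever $\theta^l\to\theta$. Then the entries of $H^\theta$ and $\varphi^\theta$, defined by \eqref{GH}, are continuous on $\Theta$.
\end{lemma}

\begin{proof}
Let $\theta^l\to\theta$ and $g_\theta=|\det D\Phi_\theta|$. Transplant all operators to $\LL(\Omega^{\mathbf 1})$ by the unitary maps $u\mapsto g_\theta^{1/2}\,u\circ\Phi_\theta$. The resolvent at $-1$ becomes $f\mapsto g_\theta^{1/2}v_\theta$, where $v_\theta$ is the weak Neumann solution of
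\[
-\operatorname{div}(a_\theta\nabla v_\theta)+g_\theta v_\theta=g_\theta^{1/2}f .
\]
The coefficients are uniformly bounded and uniformly positive, and they converge a.e. Subtracting the equations, we get
\[
\|v_{\theta^l}-v_\theta\|_{\HH}\le C\big(\|(a_{\theta^l}-a_\theta)\nabla v_\theta\|+\|(g_{\theta^l}-g_\theta)v_\theta\|+\|(g_{\theta^l}^{1/2}-g_\theta^{1/2})f\|\big)\to0 .
\]
So the Laplacians converge in the strong resolvent sense. Because of the common gap around $\tau$, the operators $P$ and $\A P$ are fixed bounded continuous functions of $\A$. Hence they converge strongly \cite[Th.~VIII.20]{RS}.

The transplanted $\Pi^*$ is the operator $\Pi^*$ of $\Omega^{\mathbf 1}$ followed by multiplication by $(g_\theta/\theta_j)^{1/2}$ on each $R_j$. So $\Pi^*$ and $\Pi$ converge strongly as well. The same then holds for $G$, $G^{-1/2}$ and $H$. It remains to note that $\psi^{\theta^l}\to\psi^\theta$ in $\ell^2(V)$.
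\end{proof}

\begin{lemma}\label{lem-fix}
For each $\theta\in\Theta$ let $H^\theta$ be a bounded real symmetric matrix and $\varphi^\theta$ a real vector, both with entries continuous in $\theta$. Assume that
\begin{equation}\label{relative}
H^\theta\varphi^\theta=0,\qquad|\varphi^\theta-\psi^\theta|\le\tfrac1{20}\psi^\theta,\qquad
|H^\theta_{jk}-L^\theta_{jk}|\le\tfrac1{20}\omega^\theta_{jk}\quad(j\ne k).
\end{equation}
Then $H^\theta=L$ for some $\theta\in\Theta$.
\end{lemma}

\begin{proof}
For $j\in V$ and $e=\{j,k\}\in E$ put
\[
\Psi_j(\theta)=\frac{(\varphi_j^\theta)^2}{m_j},\qquad
\Psi_e(\theta)=-\frac{H^\theta_{jk}\varphi^\theta_j\varphi^\theta_k}{c_e}.
\]
By \eqref{relative}, each coordinate of $\Psi(\theta)-\theta$ has modulus at most $\frac32(1.05^3-1)<\frac12$. Thus $\theta\mapsto\mathbf 1+\theta-\Psi(\theta)$ maps the compact convex set $\Theta$ continuously into itself. By the Schauder--Tychonoff theorem, $\Psi(\theta)=\mathbf 1$ for some $\theta$. For this $\theta$ we have $\varphi^\theta=\psi$, and $H^\theta$ has the same off-diagonal entries as $L$. Both matrices annihilate $\psi$, so their diagonals agree too.
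\end{proof}

\section{Proofs of the main theorems}\label{sec4}

\subsection{Slots and a trace inequality}

In both constructions the passages occupy many short open intervals of the $x_1$-axis, called \emph{slots}. The slots do not depend on $\theta$. If $s=(a,a+\ell)$ is a slot of the edge $e$, then the passage occupies its part
\[
s^\theta=(a,\,a+\theta_e\ell/2).
\]
Let $\zeta_e^\theta\colon\R\to\R$ be the continuous map which is the identity outside the slots of $e$, and has slopes $\theta_e$ and $2-\theta_e$ on the first and second half of each slot. It maps $s^{\mathbf 1}$ onto $s^\theta$.

Condition (D3) will be obtained by spreading the slots finely.

\begin{lemma}\label{lem-trace}
Let $m,c>0$ and $d\in(0,1]$, and let $F$ be an $(n-1)$-dimensional box. Let $g_N\ge0$ converge weakly-$*$ in $\mathsf L^\infty(F)$ to a function $g\le16c/|F|$. Then the following holds for all large $N$. If $R$ is a box with face $F$, of depth at most $d$ and volume at least $m/2$, then
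\[
\int_Fg_N|v|^2\le65\,\frac cm\big(\|v\|^2_{\LL(R)}+d^2\|\nabla v\|^2_{\LL(R)}\big),\qquad v\in\HH(R).
\]
\end{lemma}

\begin{proof}
Let $R^0\subset R$ be the box of volume $m/2$ with face $F$. The trace map $\HH(R^0)\to\LL(F)$ is compact. So the functions $|v|^2$ with $\|v\|_{\HH(R^0)}\le1$ form a precompact subset of $\mathsf L^1(F)$, and on this subset the convergence $g_N\to g$ is uniform. For large $N$ we therefore have
\[
\int_Fg_N|v|^2\le\frac{16c}{|F|}\int_F|v|^2+\frac{c\,d^2}m\|v\|^2_{\HH(R^0)} .
\]
Integration along the normal to $F$ gives $|F|^{-1}\int_F|v|^2\le2|R|^{-1}\big(\|v\|^2_{\LL(R)}+d^2\|\nabla v\|^2_{\LL(R)}\big)$, and the claim follows.
\end{proof}

Since $c_e/m_j\le3c_e^\theta/m_j^\theta$, the lemma will give (D3) with $C_0=200$ for all $\theta$ at once.

\subsection{Proof of Theorem~\ref{th1}}

It suffices to treat $n=3$. Indeed, the first positive Neumann eigenvalue of a unit cube is $\pi^2>1$, so replacing $\Omega$ by $\Omega\times(0,1)^{n-3}$ does not change the part in $[0,1]$.

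Take the graph from Proposition~\ref{prop-graph}, and put $w=I+\omega$ and $r_j=1$. By \eqref{graph-prop} and $\omega\psi\le\psi$,
\[
I+\omega^\theta\le3w,\qquad w^2\le2I+4\omega\le4w,\qquad w\psi^\theta\le2\sqrt3\,\psi^\theta .
\]
So \eqref{weights} holds for every $\theta$ with $K=4$. Let $\eps_0$ and $C$ be the constants of Theorem~\ref{th-comp} for $K=4$ and $C_0=200$. Fix
\begin{equation}\label{eps}
0<\eps\le\min\Big\{\eps_0,\ \frac1{10},\ \frac1{60C}\Big\}.
\end{equation}

The rooms will be parallel rods in the half-space $x_2<0$. The passages will be thin arches in the half-space $x_2>0$, standing perpendicular to the rods. Different edges use different slots, so the passages never meet.

\subsubsection{Rooms}

Put $h_j=\eps\psi_j/(3\sum_k\psi_k)$. Enumerate $V$, cut $(0,\eps)$ into consecutive intervals of lengths $3h_j$, and let $I_j$ be the open middle third of the $j$-th interval. Then $\dist(I_j,I_k)\ge h_j+h_k$ for $j\ne k$.

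The sum $\sum_jm_j/h_j$ is finite by \eqref{graph-prop}. Multiplying $m$ and $c$ by a small constant changes neither $L$, $\omega$ nor $h_j$. So we may assume
\begin{equation}\label{mass}
\sum_j\frac{m_j}{h_j}\le\frac{\eps^2}2 .
\end{equation}
Then the rooms
\[
R_j^\theta=(0,\eps)\times\Big(-\frac{\theta_jm_j}{\eps h_j},\,0\Big)\times I_j
\]
satisfy (D1). Their faces $F_j=(0,\eps)\times\{0\}\times I_j$ do not depend on $\theta$.

\subsubsection{Passages}

Let $e=\{j,k\}$ with $h_k\le h_j$. Put
\[
h=h_k,\qquad D=\dist(I_j,I_k)\le\eps,\qquad q=\lfloor h_j/h\rfloor\ge\frac{h_j}{2h}.
\]
Choose disjoint open intervals $I^1,\dots,I^q\subset I_j$ of length $h$. In the half-plane $\{(x_2,x_3):x_2>0\}$ let $U_l$ be the open half-annulus with ends $\{0\}\times I^l$ and $\{0\}\times I_k$. Its polar radius $\rho$ runs over an interval $(\rho_l,\rho_l+h)\subset[D/2,D]$. Define $\ell_e>0$ by
\begin{equation}\label{length}
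\frac{\ell_e}{2q}\sum_{l=1}^q\int_{\rho_l}^{\rho_l+h}\frac{\dd\rho}{\pi\rho}=c_e,
\qquad\text{so that}\qquad \ell_e\le\frac{2\pi Dc_e}h .
\end{equation}
By \eqref{mass} and $\sum_jc_{jk}\le m_k$ we have $\sum_e\ell_e\le\pi\eps^3<\eps/4$.

Enumerate the edges and choose their slots inductively; those of $e$ will have total length $\ell_e$. Let $O$ be the interval $(0,\eps)$ with the closures of the slots of all earlier edges removed. It is a finite union of open intervals, and $|O|\ge\eps/2$. Put $\gamma=\ell_e/|O|<1$. Cut each component of $O$ into $N$ equal cells, where $N$ is specified below. Inside each cell choose $q$ slots with disjoint closures, each occupying the fraction $\gamma/q$ of the cell. Label them $1,\dots,q$, and write $l(s)$ for the label of a slot $s$. Set
\[
Y_e^\theta=\bigcup_{s\text{ a slot of }e}s^\theta\times U_{l(s)} .
\]
Let $\Omega^\theta$ be the union of all rooms, passages and ends. It is a bounded domain satisfying (D4).

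To check (D2), use the coordinates $(x_1,\rho,t)$, where $\pi t$ is the polar angle. Then $\Sigma_e$ is the union of the rectangles $s^\theta\times(\rho_{l(s)},\rho_{l(s)}+h)$, and the volume element is $\pi\rho\dd x_1\dd\rho\dd t$. The identity in (D2) holds with
\[
\dd\nu_e=\frac{\dd x_1\dd\rho}{\pi\rho},\qquad
\|B_e^{1/2}v\|_e^2=\int_{\Sigma_e}\big(|\partial_{x_1}v|^2+|\partial_\rho v|^2\big)\,\pi\rho\dd x_1\dd\rho .
\]
The inequality in (D2) holds because $(\pi\rho)^2\le\pi^2\eps^2$. The slots with a given label have total length $\ell_e/q$, so $\nu_e(\Sigma_e)=\theta_ec_e$ by \eqref{length}.

It remains to choose $N$. Let $i\in\{j,k\}$. Define $g_N$ on $F_i$ to be $2/(\pi D)$ on the ends of the sets $s\times U_{l(s)}$, and zero elsewhere. Then $\|v\|_e^2\le\int_{F_i}g_N|v|^2$ for all $\theta$. As $N\to\infty$, the functions $g_N$ converge weakly-$*$. The limit is at most $2\gamma/(\pi Dq)$ for $i=j$, and at most $2\gamma/(\pi D)$ for $i=k$. In both cases it is bounded by
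\[
\frac{4\gamma h}{\pi Dh_i}\le\frac{16c_e}{\eps h_i}=\frac{16c_e}{|F_i|},
\]
where we used \eqref{length} and $\gamma\le2\ell_e/\eps$. By Lemma~\ref{lem-trace} we can fix $N$, independently of $\theta$, so that (D3) holds at both ends with $C_0=200$.

\subsubsection{Choice of the parameters}

Let $\zeta^\theta$ coincide with $\zeta_e^\theta$ on the slots of each edge $e$, and with the identity elsewhere. It is a bi-Lipschitz map of $(0,\eps)$ onto itself with derivative in $[\frac12,\frac32]$ a.e. Put
\[
\Phi_\theta(x)=(\zeta^\theta(x_1),\theta_jx_2,x_3)\ \text{ on }R_j^{\mathbf 1},\qquad
\Phi_\theta(x)=(\zeta^\theta(x_1),x_2,x_3)\ \text{ for }x_2\ge0 .
\]
These maps satisfy the assumptions of Lemma~\ref{lem-cont}. So the entries of $H^\theta$ and $\varphi^\theta$ are continuous. By Theorem~\ref{th-comp},
\[
|H^\theta_{jk}-L^\theta_{jk}|\le C\eps\,\omega_{jk}\le3C\eps\,\omega_{jk}^\theta\quad(j\ne k),\qquad
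|\varphi^\theta-\psi^\theta|\le C\eps\,\psi^\theta .
\]
In view of \eqref{eps}, Lemma~\ref{lem-fix} applies. It gives a $\theta$ for which
\[
\A_{\Omega^\theta}^{[0,\tau]}\cong H^\theta=L\cong T .
\]
Since $\sigma(T)\subset[0,1]$, the left-hand side equals $\A_{\Omega^\theta}^{[0,1]}$. This proves Theorem~\ref{th1}.\qed

\subsection{Proof of Theorem~\ref{th2}}

If $\supp\mu$ is finite, the assertion follows from the theorem of Colin de Verdi\`ere \cite{CdV} (see also \cite{BK}): for $n\ge2$, any numbers $0=\lambda_1<\dots<\lambda_N$ are the first $N$ Neumann eigenvalues of a bounded domain with discrete spectrum. One applies it to the set $\{0\}\cup\supp\mu\cup\{2\}$.

So let $\supp\mu$ be infinite, and normalize $\mu$. Lemma~\ref{lem-jacobi} gives a path graph with vertices $j=0,1,\dots$, edges $e_j=\{j,j+1\}$ and Laplacian $L\cong0\oplus M_\mu$. Its masses decay exponentially. Fix $r\in(0,1)$ with
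\[
r^n\ge\tfrac12,\qquad\sup_jm_jr^{-nj}<\infty,
\]
and put $r_j=r^j$, $\eps_j=\eps r^j$. A path has too few edges to absorb all entries of the error. We shall first remove the long-range entries by an orthogonal conjugation.

\subsubsection{The domains}

Let $\eps\in(0,1)$. Multiply $m$ and $c$ by a constant so that $m_j\le\eps_j^n/2$. Let $R_j^\theta$ have base $(0,\eps_j)^{n-1}$ and height $\theta_jm_j\eps_j^{1-n}\le\eps_j$. Stack these rooms along the $x_n$-axis, leaving a gap of height $\eps_{j+1}$ between $R_j^\theta$ and $R_{j+1}^\theta$. The total height is finite.

For $e=e_j$ cut $(0,\eps_{j+1})$ into $N$ equal cells. In the middle of each cell put one slot, occupying the fraction $2c_e\eps_{j+1}^{2-n}\le\eps_{j+1}^2<1$ of it. Let $Y_e^\theta$ be the vertical cylinder across the gap with cross-section
\[
\Sigma_e=\bigcup_ss^\theta\times(0,\eps_{j+1})^{n-2}.
\]
The resulting domain $\Omega^\theta$ satisfies (D1) and (D4). It satisfies (D2) with $\dd\nu_e=\eps_{j+1}^{-1}\dd x_1\cdots\dd x_{n-1}$, and with $B_e$ equal to $\eps_{j+1}^2$ times the Neumann Laplacian of $\Sigma_e$.

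Let $g_N$ be $\eps_{j+1}^{-1}$ times the indicator function of $\bigcup_ss\times(0,\eps_{j+1})^{n-2}$. On either of the two faces $F$ met by the passage, its weak-$*$ limit is at most $2c_e\eps_{j+1}^{1-n}\le4c_e/|F|$. By Lemma~\ref{lem-trace} we can fix $N$ so that (D3) holds with $C_0=200$. We also take $N$ so large that the slots are shorter than the heights of $R_j^{\mathbf 1}$ and $R_{j+1}^{\mathbf 1}$.

The maps $\Phi_\theta$ change only $x_1$ and $x_n$. In $x_n$ they are affine on each room and each passage, with slopes $\theta_j$ and $1$ respectively. In $x_1$ they act by $\zeta_e^\theta$ on $Y_e^{\mathbf 1}$, and by
\[
(1-y)\,\zeta^\theta_{e_{j-1}}+y\,\zeta^\theta_{e_j}\qquad\text{on }R_j^{\mathbf 1}.
\]
Here $y\in(0,1)$ is the relative height in the room, and $\zeta^\theta_{e_{-1}}$ is the identity. The Jacobian matrix is triangular, with diagonal entries in $[\frac12,\frac32]$ and off-diagonal entries of modulus at most $2$. So $\Phi_\theta$ has the properties required in Lemma~\ref{lem-cont}.

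\subsubsection{The weights}

Write $\omega_i=\omega^\theta_{i,i+1}$. By \eqref{degree},
\begin{equation}\label{path}
\omega_i\le3,\qquad\omega_i\psi^\theta_{i+1}\le3\psi^\theta_i,\qquad\omega_i\psi^\theta_i\le3\psi^\theta_{i+1}.
\end{equation}
Put $\kappa=(1-r)/16\le1/32$, and define for $j\le k$
\[
\pi_{jk}=\pi_{kj}=\prod_{j\le i<k}(\kappa\omega_i),\qquad w_{jk}=w_{kj}=\frac{\pi_{jk}}{(1+k-j)^2},\qquad\text{so that}\quad\widehat w_{jk}=r^jw_{jk}.
\]
These weights depend on $\theta$. Let $d$ be the distance from an index $l$ to the interval between $j$ and $k$. Then
\[
\pi_{jl}\pi_{lk}\le(3\kappa)^{2d}\pi_{jk},\qquad r^{\min(j,l)}\le r^{\min(j,k)-d}.
\]
We also have $(3\kappa)^2\le r$ and $\sum_l(1+|j-l|)^{-2}(1+|l-k|)^{-2}\le C(1+|j-k|)^{-2}$. Together these give $w^2\le Cw$ and $\widehat ww\le C\widehat w$. Moreover $I+\omega^\theta\le4\kappa^{-1}w$, and $w\psi^\theta\le3\psi^\theta$ by \eqref{path}.

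Thus \eqref{weights} holds with $K$ depending only on $r$. For small $\eps$, Theorem~\ref{th-comp} and Lemma~\ref{lem-cont} apply. From now on all constants depend only on $r$.

\subsubsection{Reduction to tridiagonal form}

Put $\|Z\|_*=\sup_{j,k}|Z_{jk}|/\widehat w_{jk}$. By \eqref{weights} we have $\|ZZ'\|_*\le K\|Z\|_*\|Z'\|_*$, and left and right multiplication by $L^\theta$ are bounded in this norm.

\begin{lemma}\label{lem-normal}
If $\eps$ is small, there are real antisymmetric matrices $Z^\theta$, with entries continuous in $\theta$, such that $\|Z^\theta\|_*\le C\eps$ and $\mathrm e^{-Z^\theta}H^\theta\mathrm e^{Z^\theta}$ is tridiagonal.
\end{lemma}

\begin{proof}
We omit the superscript $\theta$. Let $\operatorname{off}(\cdot)$ replace the three central diagonals of a matrix by zeros. The map $\mathcal KZ=\operatorname{off}(LZ-ZL)$ takes real antisymmetric matrices to real symmetric matrices vanishing on these diagonals. We give both spaces the norm $\|\cdot\|_*$. For $k\ge j+2$,
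\[
(\mathcal KZ)_{jk}=
\underbrace{\omega_{k-1}Z_{j,k-1}-\omega_jZ_{j+1,k}}_{(\mathcal K_0Z)_{jk}}
+\underbrace{(L_{jj}-L_{kk})Z_{jk}-\omega_{j-1}Z_{j-1,k}+\omega_kZ_{j,k+1}}_{(\mathcal K_1Z)_{jk}},
\]
where $\omega_{-1}=0$. By \eqref{degree} and \eqref{path}, $\|\mathcal K_1\|\le3+9\kappa/r+9\kappa\le4$. Writing $Z_{jk}=z_{jk}\widehat w_{jk}$, we find
\[
\frac{(\mathcal K_0Z)_{jk}}{\widehat w_{jk}}=\frac1\kappa\Big(1+\frac1{k-j}\Big)^2\big(z_{j,k-1}-r\,z_{j+1,k}\big).
\]
So $\mathcal K_0$ maps each diagonal of $Z$ to the next one. Up to a factor not less than $1/\kappa$, it acts there as the identity minus $r$ times a shift. Hence $\mathcal K_0$ is inverted by a geometric series, and $\|\mathcal K_0^{-1}\|\le\kappa/(1-r)=1/16$. It follows that $\mathcal K$ is invertible, with $\|\mathcal K^{-1}\|\le1$.

Write $\mathrm e^{-Z}H\mathrm e^Z=L+(LZ-ZL)+\mathcal N(Z)$. The matrix $\mathcal N(Z)$ is real symmetric. Since $\|H-L\|_*\le C\eps$, expanding the exponentials gives, for $\|Z\|_*,\|Z'\|_*\le\eta\le1$,
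\[
\|\mathcal N(Z)\|_*\le C_1(\eps+\eta^2),\qquad
\|\mathcal N(Z)-\mathcal N(Z')\|_*\le C_1(\eps+\eta)\|Z-Z'\|_* .
\]
For small $\eps$, the map $Z\mapsto-\mathcal K^{-1}\operatorname{off}\mathcal N(Z)$ therefore sends the ball $\|Z\|_*\le2C_1\eps$ into itself, with Lipschitz constant at most $1/2$. Its fixed point satisfies $\operatorname{off}(\mathrm e^{-Z}H\mathrm e^Z)=0$.

To prove continuity, note that each $\widehat w_{jk}$ is a positive continuous function of $\theta$, bounded by $2^{-|j-k|}$. Consider families of matrices with continuous entries and uniformly bounded norms $\|\cdot\|_*$. This class contains $H-L$. It is preserved by products, by multiplication by $L$, by $\mathcal K_0^{-1}$ and $\mathcal K_1$, and by limits uniform in $\theta$. Hence it contains the iterates starting from $Z=0$, and their limit.
\end{proof}

Put $\widetilde H^\theta=\mathrm e^{-Z^\theta}H^\theta\mathrm e^{Z^\theta}$ and $\widetilde\varphi^\theta=\mathrm e^{-Z^\theta}\varphi^\theta$. Their entries are continuous, and
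\[
\widetilde H^\theta\widetilde\varphi^\theta=0,\qquad|\widetilde H^\theta-L^\theta|\le C\eps\,\widehat w,\qquad|\widetilde\varphi^\theta-\psi^\theta|\le C\eps\,\psi^\theta .
\]
Since $\widetilde H^\theta$ is tridiagonal and $\widehat w_{j,j+1}\le\omega_j$, the pair $\widetilde H^\theta,\widetilde\varphi^\theta$ satisfies \eqref{relative} for small $\eps$. Fix such an $\eps$. The matrices $\mathrm e^{Z^\theta}$ are orthogonal, so Lemma~\ref{lem-fix} gives a domain $\Omega=\Omega^\theta$ with
\[
\A_\Omega^{[0,\tau]}\cong\widetilde H^\theta=L\cong0\oplus M_\mu .
\]

\subsubsection{Discreteness of the remaining spectrum}

Let $\mathcal D$ be the restriction of $\A_\Omega$ to $\ran(I-P)$. Its spectrum lies above $\tau>1$. Since $\sum_{j,k}\widehat w_{jk}^2<\infty$, the operator $\Pi(I-P)\Pi^*=I-G$ is Hilbert--Schmidt. Hence $\Pi(I-P)$ is compact.

The operator $I-\Pi^*\Pi$ is compact from $\HH(\Omega)$ to $\LL(\Omega)$. Indeed, its restriction to the first $N$ rooms and passages is compact by Rellich's theorem. Its restriction to the others has norm at most $C\eps_N\to0$, by the Poincar\'e inequality, \eqref{passage} and (D3). Consequently
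\[
(I-P)(\A_\Omega+1)^{-1/2}=\big[(I-\Pi^*\Pi)+\Pi^*\Pi\big](I-P)(\A_\Omega+1)^{-1/2}
\]
is compact, and $\mathcal D$ has compact resolvent. This proves Theorem~\ref{th2}.\qed

\end{document}
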